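\documentclass[lettersize,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTv}{\mathrm{OPT}_{\mathrm{val}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\var}{var}
\newcommand{\sd}{\mathbin{\triangle}}
\begin{document}

\title{Tube Qubit Assignment for Mapping Quantum Circuits on Multi-Core Architectures within a Logarithmic Factor of Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multi-core quantum computer teleports qubits between cores so that its gates can be executed locally, and the compiler must keep these communications few. Current mappers, such as the Hungarian Qubit Assignment (HQA), are heuristics. We show that HQA can exceed the optimum by an unbounded factor on twelve qubits. We then propose the Tube Qubit Assignment (TQA) algorithm. For every fixed $\varepsilon\in(0,1]$, TQA runs in deterministic polynomial time, places at most $(1+\varepsilon)k$ qubits in each core, and uses $O(\varepsilon^{-9}\log k)$ times the communications of the best mapping to cores of size $k$. This factor depends neither on the circuit depth nor on the number of cores. The best earlier guarantee, obtained for dynamic graph partitioning, is $O(\log q)$ for $q$ qubits in total and needs cores of size $(2+\varepsilon)k$. TQA improves both the factor and the capacity. For each fixed $k$, it gives a constant factor with no spare qubits. For growing $k$, spare qubits are necessary: a factor $k^{1-\eta}$ is NP-hard to achieve on two full cores, for every $\eta>0$.
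\end{abstract}

\section{Introduction}
\IEEEPARstart{Q}{uantum} algorithms of practical interest need many more qubits than a single chip is expected to hold. Modular architectures respond by linking several processors of moderate size, called cores \cite{monroe}. The links are slower and noisier than the gates inside a core. The compiler must therefore decide where every qubit resides at every moment, and move as few qubits as it can.

Baker et al. \cite{baker} approached this mapping problem by partitioning one graph per timeslice, in an algorithm called FGP-rOEE. Escofet et al. \cite{hqa} assigned gates to cores instead, and their Hungarian Qubit Assignment (HQA) improved on FGP-rOEE by an average factor of $1.28$ on benchmarks. Such comparisons leave open how far a mapper is from the best possible mapping, and whether that distance grows with the machine or the circuit.

We propose a mapper with a proven bound on this distance. Given an arbitrarily small fixed fraction of spare qubits per core, it is within a factor $O(\log k)$ of every mapping to cores of size $k$, on every circuit. We compare it with HQA and with the best known approximation algorithm, and we show that the spare qubits cannot be dispensed with. All results are analytical.

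\section{Background and Related Work}
We use the model of \cite{baker,hqa}. There are $N$ cores of size $k\ge2$, connectivity is all-to-all within and between cores, and the circuit acts on a set $Q$ of $q\le Nk$ qubits. It is given as $T\ge2$ timeslices, or \emph{slices}, each a set of disjoint two-qubit gates.

The \emph{circuit graph} $G$ has vertex set $V=Q\times\{1,\dots,T\}$. A \emph{wire edge} of weight $1$ joins $(v,t)$ to $(v,t+1)$. A \emph{gate edge} joins $(v,t)$ to $(v',t)$ when $v$ and $v'$ interact in slice $t$. We allow any rational weight $w_e\in(0,1]$ on a gate edge. For the quantum problem, take $w_e=1$.

A \emph{mapping} is a function $f:V\to\{1,\dots,N\}$. It has \emph{capacity} $\kappa$ if each core receives at most $\kappa$ vertices of each slice. An edge is \emph{cut} if its ends lie in different cores. We write $\cost(f)$ for the weight of the cut edges, and $\cost(f;U)$ for the weight of those with both ends in $U\subseteq V$. A mapping is \emph{valid} if it cuts no gate edge. Its cost is then its number of non-local communications.

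Let $\OPT$ be the least cost of a mapping of capacity $k$, and let $\OPTv\ge\OPT$ be the least cost of a valid one. The initial assignment is free unless stated otherwise. A \emph{prescribed} initial assignment is modelled by a gate-free first slice on which $f$ is given, with at most $k$ qubits per core.

Recent mappers for this model and its variants use quadratic binary optimization \cite{bandic}, refinements of HQA \cite{revisiting}, reinforcement learning \cite{russo,sang}, multilevel partitioning \cite{burt} and SABRE-style routing \cite{dsabre}. Bounds for random circuits appear in \cite{revisiting}. To our knowledge, none of these mappers has a worst-case guarantee relative to the optimum.

\subsection{HQA}
HQA \cite{hqa} processes one slice at a time. It removes the qubits of the gates that straddle two cores, and it assigns those gates to cores with the Hungarian algorithm. Cores left with an odd number of free places are paired through auxiliary gates on non-interacting qubits.

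Placing a gate in a core costs $1$ if one operand was already there and $2$ otherwise, minus an attraction term. The attraction is the average, over the two operands, of their look-ahead weights to the qubits in that core. An interaction $j$ slices ahead adds $2^{-j}$ to the look-ahead weight of its pair.

\subsection{Dynamic balanced partitioning}
With one gate per slice, gate weights $1/\alpha$ and a prescribed initial assignment, minimizing $\cost(f)$ is the offline version of the dynamic balanced graph partitioning problem of Avin et al. \cite{avin}, with migration cost $\alpha\ge1$. The work closest to ours is that of R\"acke, Schmid and Zabrodin \cite{rsz}. They round a linear program with spreading constraints and obtain an $O(\log q)$-approximation with capacity $(2+\varepsilon)k$. We know of no better polynomial-time guarantee for general inputs. Polylogarithmic online guarantees are known for restricted inputs \cite{henzinger,ring}.

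For \emph{static} graphs, capacity $(1+\varepsilon)k$ was reached by Andreev and R\"acke \cite{andreev}, and with a logarithmic factor by Feldmann and Foschini \cite{feldmann}. Lee \cite{lee} obtained a factor $O(\log k)$ for cutting a static graph into pieces of size $k$.

We borrow several tools. Spreading constraints come from \cite{even} and were used over time in \cite{rsz}. Ball growing comes from \cite{leighton,garg}. Rounding sizes into patterns is due to Hochbaum and Shmoys \cite{hochbaum}, and \cite{andreev} combines it with a hierarchy of cuts. Our look-ahead rule is Belady's paging rule \cite{belady}. Mattson et al. \cite{mattson} found its nesting property, and Peserico \cite{peserico} studied it under varying memory size.

\section{Tube Qubit Assignment}
This section describes the Tube Qubit Assignment (TQA) algorithm and proves the properties of each step. The comparison with the optimum is completed in Section~\ref{sec:results}.

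\subsection{General Overview}
TQA first cuts $G$ into \emph{tubes}, each with at most $2k$ qubits per slice. Tubes may be too large for a core, and even pieces smaller than $k$ may not pack into $N$ nearly full cores. TQA therefore prepares a hierarchy of optional cuts inside each tube. Each cut is available during an interval of slices.

The difficulty is to choose which cuts to use and when, since all tubes compete for space in every slice. We classify the cuts by the rounded sizes of the pieces they produce. A paging rule then shows that it suffices to decide \emph{how many} cuts of each type are in use. This leaves polynomially many choices per slice, and a shortest path selects among them for the whole circuit.

For a sequence of sets we write $\var(Y)=\sum_{t<T}|Y_t\sd Y_{t+1}|$. For a sequence of vectors we use the $\ell_1$ distance instead. Given edge lengths $d_e\ge0$, put $\vol(y)=\sum_{e\ni y}w_ed_e$, and extend $\vol$ additively to sets. We use the following standard form of ball growing twice.

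\begin{lemma}\label{lem:ball}
Let $G'$ be a subgraph, and let $\rho:V(G')\to[0,\infty]$ satisfy $\rho(y')\le\rho(y)+d_e$ in both directions along each edge $e=yy'$ of $G'$. Put $C(r)=\{y:\rho(y)\le r\}$. Suppose that $\vol(C(r_0))\le\Lambda\sigma$, where $r_0,\Lambda>0$ and $\sigma\ge0$. Then for some $r\in[0,r_0)$, the edges of $G'$ leaving $C(r)$ weigh at most
\[
r_0^{-1}\ln(1+\Lambda)\,\bigl(\sigma+\vol(C(r))\bigr).
\]
\end{lemma}
\begin{proof}
Let $c(r)$ be that weight, and let $F(r)=\sigma+\int_0^rc$. An edge $e$ leaves the ball for a range of radii of length at most $d_e$, and it contributes to $F(r)$ only if it has an end in $C(r)$. Hence $F(r)\le\sigma+\vol(C(r))$. If $\sigma=0$, then $c$ vanishes almost everywhere on $[0,r_0)$. Otherwise, failure for all $r$ would give $F'>r_0^{-1}\ln(1+\Lambda)F$ almost everywhere. Then $F(r_0)>(1+\Lambda)\sigma$, a contradiction.
\end{proof}
A suitable ball is found by trying all the distinct balls.

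\subsection{Cutting the circuit into tubes}
A ball in $G$ may extend over arbitrarily many slices, so its volume is not bounded in terms of $k$. We truncate balls in time and show that the truncations are cheap.

\begin{lemma}\label{lem:tubes}
For $0<\theta\le1/2$, one can partition $V$ in polynomial time into sets, called tubes, with at most $k/(1-\theta)$ vertices per slice each. The edges between tubes have total weight
\[
W=O\bigl(\theta^{-1}\log(k/\theta)\bigr)\,\OPT .
\]
\end{lemma}
\begin{proof}
Minimize $\sum_ew_ed_e$ over pseudometrics $d:V\times V\to[0,1]$ such that, for every vertex $y$,
\[
\sum_{y'\text{ in the slice of }y}\bigl(1-d(y,y')\bigr)\le k .
\]
A mapping of capacity $k$ gives a feasible $0/1$ solution of the same cost, so $\vol(V)\le2\OPT$. Each vertex has volume at most $3$. The constraint also implies:

$(*)$ At most $k/(1-\theta)\le2k$ vertices of the slice of $y$ lie within distance $\theta$ of $y$.

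Let $U$ be the set of vertices not yet in a tube. While $U\ne\emptyset$, choose $x\in U$ in the earliest possible slice $t_0$. Let $\rho$ be the shortest-path distance from $x$ in $G[U]$, so that $\rho\ge d(x,\cdot)$, and let $B=\{\rho\le\theta/2\}$. By $(*)$, $B$ has at most $k/(1-\theta)$ vertices per slice.

Let $t_1$ be the first slice such that the part of $B$ up to $t_1$ has volume at least $k^2$. If there is none, let $t_1=T$. The volume $A$ of this part satisfies $A\le k^2+6k\le4k^2$. Apply Lemma~\ref{lem:ball} to the part of $G[U]$ up to $t_1$, with the function $\rho$ and
\[
r_0=\theta/2,\qquad\Lambda=(16k^2/\theta)^2,\qquad\sigma=A/\Lambda .
\]
The resulting ball $C\ni x$ is the next tube. Put $\beta_0=(2/\theta)\ln(1+\Lambda)$. Since $\ln(1+\Lambda)\le\sqrt\Lambda$, we have $\beta_0\sigma\le A/(8k^2)\le1/2$. The edges from $C$ to $U\setminus C$ are those counted by Lemma~\ref{lem:ball} and some wire edges from slice $t_1$ to slice $t_1+1$.

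Call $C$ \emph{short} if it misses slice $t_1$. Its removal then cuts weight at most $\beta_0\vol(C)+1/2$. A short tube misses slice $T$, so some wire edge leaves it in the forward direction. These edges are distinct for distinct tubes, so there are at most $W$ short tubes.

Call $C$ \emph{long} otherwise. It has at most $2k$ wire edges to slice $t_1+1$, and these exist only if $A\ge k^2$. Its removal thus cuts weight at most $\beta_0\vol(C)+3A/k$.

Suppose that a vertex $y$ is counted in the volume $A$ of a long tube $C$. A shortest path from $x$ to a vertex of $C$ in slice $t_1$ visits every slice in $[t_0,t_1]$, and its vertices in those slices belong to $C$. So $C$ contains a vertex in the slice of $y$, within distance $\theta$ of $y$. Tubes are disjoint, so by $(*)$ this happens for at most $2k$ long tubes. Their values $A$ therefore sum to at most $2k\vol(V)$.

Altogether $W\le(\beta_0+6)\vol(V)+W/2$, which gives $W\le4(\beta_0+6)\OPT$.
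\end{proof}

\subsection{Preparing optional cuts}
Use Lemma~\ref{lem:tubes} with $\theta=1/2$, so that $W=O(\log k)\OPT$. Given $0<\varepsilon\le1$, set
\begin{gather*}
\delta=1/\lceil20/\varepsilon\rceil,\qquad D=\lceil\delta^{-1}\ln(2/\delta)\rceil+2,\\
u=\delta^2k,\qquad h=u/D,\qquad\beta=2\delta^{-1}\ln(1+4k).
\end{gather*}

A \emph{region} $R$ is a vertex set with two further data. Its \emph{span} is an interval of slices containing all its vertices. Its $m(R)$ \emph{anchors} are designated qubits that belong to $R$ throughout the span. We write $R|J$ for the part of $R$ in an interval $J$. An object with a span is \emph{alive} in the slices of that span. It is \emph{permanent} if the span is $[1,T]$, and \emph{temporary} otherwise.

For each tube, divide $[1,T]$ from left to right into maximal intervals within which at most $h$ wire edges have exactly one end in the tube. The part of the tube in one such interval, possibly empty, is a \emph{root} region with that span. Its anchors are all the qubits present throughout.

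Each interval but the last, together with the step after it, contains more than $h$ boundary edges of its tube. Hence there are at most $2W/h$ division points over all tubes, and at most $4W/h$ temporary roots.

A region is \emph{divisible} if $m(R)\ge\max\{2,\delta k\}$. Every region we construct lies in a tube, so $m(R)\le2k$.

\begin{lemma}\label{lem:cut}
Let $R$ be divisible with $m$ anchors, and let $J$ be an interval in its span. Call the anchor vertices in the first slice of $J$ terminals. One can compute a bipartition of $R|J$ with at least $2\delta m$ terminals on each side. Its cut weight $w(R,J)$ is at most $\beta\cost(f;R|J)$ for every mapping $f$ that puts at most $(1-4\delta)m$ terminals in each core.
\end{lemma}
\begin{proof}
Work in $G[R|J]$. Minimize $\sum_ew_ed_e$ over pseudometrics $d\le1$ in which every terminal has total distance at least $4\delta m$ to the terminals. This is feasible since $m-1\ge4\delta m$. The optimum $\lambda$ is at most $\cost(f;R|J)$ for every $f$ as in the statement.

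While a terminal $x$ remains, apply Lemma~\ref{lem:ball} to the remaining graph with $\rho=d(x,\cdot)$, $r_0=2\delta$, $\sigma=\lambda/m$ and $\Lambda=2m$, and remove the ball. At most $m$ disjoint balls are removed. The total weight cut is at most $(2\delta)^{-1}\ln(1+2m)\cdot3\lambda\le\beta\lambda$.

If a ball has $n$ terminals, the constraint at its centre gives $4\delta m\le2\delta m+(m-n)$, so $n\le(1-2\delta)m$. If some ball has at least $2\delta m$ terminals, take it as one side. Otherwise take a union of balls with between $2\delta m$ and $4\delta m$ terminals.
\end{proof}

Call $J$ \emph{acceptable} for $R$ if $w(R,J)\le h$ or $J$ is a single slice. Divide the span of each divisible region from left to right, always taking the longest acceptable interval that starts at the current slice. Each interval $J$ gives a \emph{block} $P=R|J$, with span $J$ and weight $w(P)=w(R,J)$.

The two sides of the cut are the \emph{children} of $P$. They are regions with span $J$. The anchors of a child are the anchors of $R$ that stay on its side throughout $J$. We repeat the construction on every divisible child. Roots have level $1$, and the children of a block are one level below its region. The \emph{ancestors} of a block are the blocks above it in this hierarchy.

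The cut of a block contains at most $h$ wire edges. Also $w(P)\le k$, because a single slice of a tube contains at most $k$ gates. Since $h\le u\le\delta m$, each child has at least $2\delta m-h\ge\delta m$ anchors, and hence at most $(1-\delta)m$. Three facts follow.
\begin{enumerate}
\item[(F1)] There are at most $D$ levels, since a divisible region of level $i$ requires $2k(1-\delta)^{i-1}\ge\delta k$. Regions of the same level are disjoint.
\item[(F2)] A region has at most $Dh=u$ non-anchor qubits in any slice. A root has at most $h$, and each level adds at most $h$.
\item[(F3)] The regions alive in a slice form binary trees whose roots partition $Q$. Each tree has fewer than $2/\delta^2$ alive blocks, because the leaves of a nontrivial tree have disjoint sets of at least $u$ anchors each.
\end{enumerate}

A region is \emph{large} if $m(R)\ge\delta k$. Its \emph{size} is then $s=\lfloor m(R)/u\rfloor\in[1/\delta,2/\delta^2]$. By (F2), it has at most $(s+2)u\le(1+2\delta)su$ qubits per slice. The other regions are \emph{small}. They have size $0$ and at most $2\delta k$ qubits per slice.

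The \emph{type} of a block is the triple $(s,s_1,s_2)$ of the sizes of its region and its two children. We have $s_1+s_2\le s$. Also $s_1,s_2<s$, since each child lacks at least $u$ of the anchors.

A \emph{pattern} is a multiset of integers in $[1/\delta,2/\delta^2]$ with sum at most $k/((1-5\delta)u)$. Since $\delta\le1/20$, large regions whose sizes form a pattern hold at most
\begin{equation}\label{eq:load}
\frac{1+2\delta}{1-5\delta}\,k\le(1+10\delta)k
\end{equation}
qubits in a slice.

A \emph{selection} at $t$ is a set $X_t$ of alive blocks that is closed under taking ancestors. It specifies the cuts in use. Start from the alive roots, and repeatedly replace a region by the children of its alive block whenever that block is in $X_t$. The resulting regions are the \emph{items}. They partition the qubits of slice $t$, and we denote their set by $\Pi_t$. For $s>0$, the number of items of size $s$ is
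\begin{equation}\label{eq:count}
n_s(X_t)=n_s(\emptyset)+\sum_{P\in X_t}\bigl(c_s(P)-\mathbf 1[s(P)=s]\bigr).
\end{equation}
Here $n_s(\emptyset)$ counts the alive roots of size $s$, $c_s(P)$ counts the children of $P$ of size $s$, and $s(P)$ is the size of the region of $P$. Each summand depends only on the type of $P$.

A region in $\Pi_t\sd\Pi_{t+1}$ is either a root that ends or starts at this step, or the region or a child of a block in $X_t\sd X_{t+1}$. So every sequence of selections satisfies
\begin{equation}\label{eq:items}
\var(\Pi)\le4W/h+3\var(X).
\end{equation}

\subsection{Considering how long each cut lasts}
Let $\hat w(P)\le Dk$ be the total weight of $P$ and its ancestors. Extend $w$ and $\hat w$ additively to sets of blocks. Fix a type $\tau$, and let $\mathcal A_t$ be the blocks of this type alive at $t$. None is an ancestor of another, so $|\mathcal A_t|\le q$. Rank the blocks of type $\tau$ once and for all: later last slice first, then smaller $\hat w$, then arbitrarily.

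For each $\ell\in\{0,\dots,q\}$, define sets $H_t^\tau(\ell)\subseteq\mathcal A_t$, starting from $H_0^\tau(\ell)=\emptyset$. Keep the members of $H_{t-1}^\tau(\ell)$ that are still alive. Then add the best-ranked other members of $\mathcal A_t$ until there are $\min\{\ell,|\mathcal A_t|\}$.

Each of these sequences is computed as if $\ell$ never changed. The next lemma shows that switching between them is nevertheless nearly optimal when $\ell$ varies.

\begin{lemma}\label{lem:stack}
Let $Y_t\subseteq\mathcal A_t$ be arbitrary sets, and put $\ell_t=|Y_t|$ and $H_t=H_t^\tau(\ell_t)$. Let $Y^{\rm p}$ be the set of permanent blocks in $Y_1$. Then
\begin{align*}
\var(H)&\le5\var(Y),\\
\hat w(H_1)&\le\hat w(Y^{\rm p})+Dk\var(Y).
\end{align*}
\end{lemma}
\begin{proof}
We first show $H_t^\tau(\ell)\subseteq H_t^\tau(\ell+1)$ by induction on $t$. This is clear if $\ell+1\ge|\mathcal A_t|$. Otherwise, let $S\subseteq S'$ be the members that the two sets keep from slice $t-1$, so that $|S'\setminus S|\le1$. The first set adds the best $j=\ell-|S|$ blocks outside $S$. Each of them is in $S'$ or among the best $j$ blocks outside $S'$. The second set adds at least $j$ blocks, so it contains them all.

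Let $\Phi_t$ be the maximum, over $t\le b\le T+1$, of the number of blocks of $Y_t$ that end at $b$ or later minus the corresponding number for $H_t$. Then $\Phi_t\ge0$ and $\Phi_1=0$. Let $e_t$ blocks of $H_t$ end at $t$, and put $y_t=|Y_t\sd Y_{t+1}|$. At most $y_t$ blocks of $Y_t$ end at $t$, so the choice $b=t+1$ gives
\begin{equation}\label{eq:phi}
\Phi_t+y_t-e_t\ge0 .
\end{equation}

Now compare $Y_{t+1}$ with $H'=H_{t+1}^\tau(\ell_t)$ at a threshold $b\ge t+1$. If $H'$ contains every block of $\mathcal A_{t+1}$ that ends at $b$ or later, the difference of the two counts is at most $0$. Otherwise $H'$ received $e_t$ replacements, all ending at $b$ or later, and the difference is at most $\Phi_t+y_t-e_t$. By \eqref{eq:phi}, this bound holds in both cases.

By nesting, $|H'\sd H_{t+1}|\le|\ell_{t+1}-\ell_t|\le y_t$. Hence $\Phi_{t+1}\le\Phi_t+2y_t-e_t$, and summing gives $\sum_{t<T}e_t\le2\var(Y)$. Since $|H_t\sd H_{t+1}|\le2e_t+y_t$, the first claim follows.

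The best-ranked $|Y^{\rm p}|$ members of $H_1$ are the permanent blocks of least $\hat w$, so they contribute at most $\hat w(Y^{\rm p})$. The other members are as numerous as the temporary blocks of $Y_1$. Each of those eventually leaves $Y$, so there are at most $\var(Y)$ of them.
\end{proof}

\subsection{Assigning qubits to cores}
For a vector $\boldsymbol\ell=(\ell^\tau)_\tau$, let $X_t(\boldsymbol\ell)$ consist of the blocks in $\bigcup_\tau H_t^\tau(\ell^\tau)$ and their ancestors. A \emph{state} at $t$ is a pair $(\boldsymbol\ell,\mathbf z)$, where $\mathbf z$ gives the number of cores with each pattern. We require $N$ patterns in all, whose entries together are exactly the sizes of the large items of $X_t(\boldsymbol\ell)$.

A \emph{path} is a choice of one state $(\boldsymbol\ell_t,\mathbf z_t)$ per slice. With $X_t=X_t(\boldsymbol\ell_t)$, its length is
\begin{equation}\label{eq:path}
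\Psi=w(X_1)+k\var(X)+k\var(\mathbf z).
\end{equation}
The selection $X_t$ depends only on $t$ and the current state. So $\Psi$ is a sum of terms that involve at most two consecutive states, and TQA finds a shortest path by dynamic programming. Lemma~\ref{lem:path} below shows that a path exists. The last step turns it into a mapping.

\begin{lemma}\label{lem:place}
A path of length $\Psi$ yields, in polynomial time, a mapping of capacity $(1+12\delta)k$ and cost $O(\Psi+kW/h)$.
\end{lemma}
\begin{proof}
Give the patterns to the cores so that at most $\|\mathbf z_t-\mathbf z_{t+1}\|_1$ cores change pattern at each step. Every item is placed whole in one core, and each large item occupies a pattern entry of its size. In slice $1$, add the small items one at a time to a least loaded core. By \eqref{eq:load} and $q\le Nk$, all loads are then at most $(1+10\delta)k$.

We pass from $t$ to $t+1$ in two phases. In the first phase, a large item in $\Pi_t\cap\Pi_{t+1}$ keeps its entry unless its core changes pattern. The other large items take the remaining entries. Small items in $\Pi_t\cap\Pi_{t+1}$ stay where they are, and new small items go anywhere.

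In the second phase, while some core has load above $(1+12\delta)k$, move a nonempty small item from it to a core of load at most $k$. Such an item exists by \eqref{eq:load}. Consider the potential
\[
\sum_c\max\{0,\ \mathrm{load}(c)-(1+10\delta)k\}.
\]
It starts at zero and grows by at most one for each qubit moved in a first phase. Small items have at most $2\delta k$ qubits, so it falls by exactly one for each qubit moved in a second phase. The second phases thus terminate, and in total they move no more qubits than the first phases.

A qubit moves in a first phase only if it lies in a large item whose core changes pattern, or if it changes item. The former accounts for at most $2k\var(\mathbf z)$ moves. Changes from or to an item of $\Pi_t\sd\Pi_{t+1}$ account for at most $2k\var(\Pi)$.

It remains to count the wire edges between two distinct items of $\Pi_t\cap\Pi_{t+1}$, and the gate edges between two distinct items of $\Pi_t$. If the two items lie below different roots, the edge joins different tubes. Otherwise they lie below different children of a block in $X_t$, and the edge belongs to the cut of that block. Over all slices, these edges weigh at most
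\[
W+w\Bigl(\bigcup_tX_t\Bigr)\le W+w(X_1)+k\var(X).
\]
Adding the contributions and using \eqref{eq:items} proves the lemma.
\end{proof}

\section{Results and Discussion}\label{sec:results}
We now compare TQA with the optimal mapping, and then with earlier algorithms. The main result is the following.

\begin{theorem}\label{thm:main}
Let $0<\varepsilon\le1$.
\begin{enumerate}
\item[(a)] TQA computes a mapping of capacity $(1+\varepsilon)k$ and cost $O(\varepsilon^{-9}\log k)\,\OPT$.
\item[(b)] If a valid mapping of capacity $k$ exists, one obtains a valid mapping of capacity $(1+\varepsilon)k$ with $O(\varepsilon^{-9}\log k)\,\OPTv$ non-local communications.
\item[(c)] Both guarantees can also be met when the same initial assignment is prescribed for the algorithm and the optimum.
\end{enumerate}
The hidden constants are absolute. For fixed $\varepsilon$, the computation is deterministic and polynomial in $Nk$ and the length of the input.
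\end{theorem}

\subsection{Comparison with the optimal mapping}
Let $f^*$ be a mapping of capacity $k$ and cost $\OPT$, and put
\[
\Gamma=\frac{D\beta\,\OPT}{\delta^2h}.
\]
Both $W/(\delta^2h)$ and $\OPT/(\delta k)$ are $O(\Gamma)$.

A block of a region with $m$ anchors is \emph{torn} if, in some slice of the block, $f^*$ puts at most $(1-5\delta)m$ of these anchors in every core. Let $X^*$ be the set of torn blocks all of whose ancestors are torn. Its members alive at $t$ form a selection $X_t^*$, with items $\Pi_t^*$.

\begin{lemma}\label{lem:ref}
We have $\var(X^*)=O(\Gamma)$. The permanent blocks of $X^*$ have total $\hat w$ at most $2k\Gamma$.
\end{lemma}
\begin{proof}
Let $J$ be an interval in the span of a region $R$, and suppose that $J$ contains the span of a torn block of $R$. We claim that
\begin{equation}\label{eq:charge}
\min\{h,\,w(R,J)\}\le\beta\cost(f^*;R|J).
\end{equation}
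If the cost on the right exceeds $\delta m$, this holds because $\delta m\ge h$. Otherwise at most $\delta m$ anchors move within $J$. Every core then has at most $(1-4\delta)m$ anchors in the first slice of $J$, and Lemma~\ref{lem:cut} applies.

Consider a torn block in a region with at least two blocks. Let $J$ be the union of its span with that of the next block, or of the previous block if it is the last. By the greedy choice of the blocks, $J$ is not acceptable. So \eqref{eq:charge} gives $\cost(f^*;R|J)\ge h/\beta$. An edge is charged in this way at most three times per level. Hence there are at most $3D\beta\OPT/h$ such torn blocks.

Now take a temporary block of $X^*$, and pass to the highest block with the same span among it and its ancestors. This block is torn. Either its region has at least two blocks, or it is the only block of a temporary root. By (F3), it is reached in this way from fewer than $2/\delta^2$ blocks. The number of temporary blocks in $X^*$ is thus at most
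\[
\frac{2}{\delta^2}\Bigl(\frac{3D\beta\,\OPT}{h}+\frac{4W}{h}\Bigr)=O(\Gamma).
\]
Each adds at most $2$ to $\var(X^*)$, and permanent blocks add nothing.

A permanent block $P\in X^*$ has $w(P)\le h$, since $T\ge2$. So \eqref{eq:charge} gives $w(P)\le\beta\cost(f^*;P)$. By (F1), these weights sum to at most $D\beta\OPT$. The ancestors of such a block are again permanent blocks of $X^*$. By (F3), replacing $w$ with $\hat w$ therefore multiplies the sum by at most $2/\delta^2$. The result is at most $2h\Gamma\le2k\Gamma$.
\end{proof}

\begin{lemma}\label{lem:path}
There is a path of length $O(Dk\Gamma)$.
\end{lemma}
\begin{proof}
\emph{Selections.} Let $\ell_t^\tau$ be the number of blocks of type $\tau$ in $X_t^*$, and put $X_t=X_t(\boldsymbol\ell_t)$. Apply Lemma~\ref{lem:stack} to each type, with $Y_t$ the blocks of that type in $X_t^*$. Adding ancestors multiplies the variation by at most $D$. Lemma~\ref{lem:ref} then gives
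\begin{equation}\label{eq:sel}
\var(X)=O(D\Gamma),\qquad w(X_1)=O(Dk\Gamma).
\end{equation}
The selection $X_t$ has $\ell_t^\tau+\Delta_t^\tau$ blocks of type $\tau$, where $\Delta_t^\tau\ge0$ and $\var(\Delta)\le\var(X)+\var(X^*)$.

\emph{Patterns for $X^*$.} Let $R\in\Pi_t^*$ be large, with $m$ anchors. Either $m=1$ or the alive block of $R$ is not torn. So in slice $t$, a unique core holds more than $(1-5\delta)m\ge3m/4$ of its anchors under $f^*$. Call this core the \emph{home} of $R$. Since $f^*$ has capacity $k$, the sizes of the items with a given home form a pattern.

If an item of $\Pi_t^*\cap\Pi_{t+1}^*$ changes home, $f^*$ moves at least $m/2\ge\delta k/2$ of its anchors at that step. There are therefore at most $2\OPT/(\delta k)$ such changes. Together with \eqref{eq:items}, this shows that the set of pairs (large item, home) has variation $O(\Gamma)$.

\emph{Patterns for $X$.} We refine these patterns slice by slice. In slice $t$, create a \emph{slot} for each pair (large item, home). It is named by that pair, lies in the home core and has the size of the item.

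Process the positive sizes $s$ in decreasing order. For every type $\tau=(s,s_1,s_2)$, give exactly $\Delta_t^\tau$ slots of size $s$ the label $\tau$. Label the other slots of size $s$ \emph{final}. Replace each slot $\xi$ labelled $\tau$ by slots named $(\xi,\tau,1)$ and $(\xi,\tau,2)$ in the same core. They have sizes $s_1$ and $s_2$, and a slot of size $0$ is discarded.

When size $s$ is processed, the number of slots of that size is
\[
n_s(X_t^*)+\sum_\tau\Delta_t^\tau c_s(\tau)=n_s(X_t)+\sum_{\tau=(s,\cdot,\cdot)}\Delta_t^\tau ,
\]
by \eqref{eq:count} and because children are strictly smaller than their parents. So the labelling is possible, and it leaves exactly $n_s(X_t)$ final slots of size $s$. Since $s_1+s_2\le s$, the final slots of each core form a pattern. These patterns define a state $(\boldsymbol\ell_t,\mathbf z_t)$.

We are free to choose which slots get which label. Let a slot that also existed in slice $t-1$ keep its label, as far as the quota of that label allows. The number of such slots that change label is at most the total decrease in the quotas. This is at most
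\[
\|\Delta_t-\Delta_{t-1}\|_1+|\Pi_t\sd\Pi_{t-1}| .
\]
A core keeps its pattern if its initial slots are unchanged and none of its slots changes label. Consequently
\[
\var(\mathbf z)=O\bigl(\Gamma+\var(\Delta)+\var(\Pi)\bigr)=O(D\Gamma).
\]
Together with \eqref{eq:sel}, this bounds \eqref{eq:path}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Lemmas~\ref{lem:place} and \ref{lem:path}, the mapping has capacity $(1+12\delta)k\le(1+\varepsilon)k$ and cost $O(Dk\Gamma)$. Moreover,
\[
Dk\Gamma=\delta^{-4}D^3\beta\,\OPT=O\bigl(\delta^{-8}\log^3(1/\delta)\log k\bigr)\OPT,
\]
which is $O(\varepsilon^{-9}\log k)\OPT$.

There are at most $qT^2$ roots. By (F1) there are at most $DqT$ other regions, since these are nonempty. Each region needs $O(T^2)$ linear programs. There are $O(\delta^{-6})$ types and $2^{O(\delta^{-1}\log(1/\delta))}$ patterns. So for fixed $\varepsilon$, the number of states per slice is polynomial in $Nk$.

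(b) Run (a) with unit gate weights and repair each slice separately. View a core as $\lfloor(1+\varepsilon)k\rfloor$ positions. A valid mapping of capacity $k$ exists, so a slice has at most $N\lfloor k/2\rfloor$ gates.

While some gate is cut, some core therefore holds fewer than $\lfloor k/2\rfloor$ uncut gates. It has two positions that no uncut gate uses. Bring the operands of the cut gate there by at most two exchanges. This reassigns at most four qubits and cuts no new gate. Each reassignment cuts at most two more wire edges. The valid mapping obtained thus costs at most eight times as much as the original one. Finally, $\OPT\le\OPTv$.

(c) Fill the initial cores to size $k$ with idle qubits. This at most doubles the optimum, since each arrival of a real qubit displaces at most one idle qubit. The padded optimum is at most $qT$, because never moving costs at most the total gate weight.

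Prefix the circuit with more than $\mu qT$ \emph{rounds}, where $\mu$ is the ratio in (a), which does not depend on $T$. A round consists of two slices. They hold, as unit-weight gates, the odd and the even edges of a path through the qubits of each initial core. The longer circuit has a free optimum no larger than the padded optimum above.

Apply (a) to it. The cost is at most $\mu qT$, so some round contains no cut edge. In that round each initial group lies in one core. Different groups lie in different cores, since $1+12\delta<2$. After renaming the cores, this is the prescribed assignment. Pass from it directly to the assignment computed for slice $2$ of the original circuit. By the triangle inequality, the cost does not increase. Then delete the idle qubits. The repair in (b) leaves the gate-free first slice unchanged.
\end{proof}

Taking $\varepsilon=1/(2k)$ makes $\lfloor(1+\varepsilon)k\rfloor=k$. This gives a guarantee in exactly the setting of \cite{baker,hqa}.

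\begin{corollary}\label{cor:fixed}
For each fixed core size $k$, the minimum number of non-local communications has a polynomial-time $O(k^9\log k)$-approximation with no spare qubits, for all $N$ and $T$.
\end{corollary}

At the other extreme, with the capacity used in \cite{rsz}, the tubes alone give a factor independent of $N$.

\begin{corollary}\label{cor:simple}
For $0<\varepsilon\le1$, one linear program and a greedy rounding give a mapping of capacity $(2+\varepsilon)k$ and cost $O(\varepsilon^{-2}\log(k/\varepsilon))\OPT$.
\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:tubes} with $\theta=\varepsilon/4$, so that tubes have at most $(1+\varepsilon/2)k$ qubits per slice. In slice $1$, put each tube in a least loaded core. Afterwards, whenever a load exceeds $(2+\varepsilon)k$, move a nonempty tube from that core to one of load at most $k$. The total excess of the loads over $(2+\varepsilon/2)k$ starts at zero and grows by at most $W$ overall. Moving a tube of $n\le3k/2$ qubits lowers it by at least $\min\{n,\varepsilon k/2\}\ge\varepsilon n/3$. The cost is thus at most $(1+3/\varepsilon)W$.
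\end{proof}
The repair in Theorem~\ref{thm:main}(b) applies to this mapping too.

\subsection{Comparison with earlier algorithms}
Table~\ref{tab} summarizes the guarantees. Relative to \cite{rsz}, the spare capacity falls from more than $100\%$ to any fixed fraction, and the factor no longer grows as cores are added. Since gate weights are arbitrary, this improvement holds for dynamic balanced partitioning with every migration cost $\alpha\ge1$.

\begin{table}[t]
\caption{Worst-case cost relative to the optimum of capacity $k$, for fixed $\varepsilon$}
\label{tab}
\centering
\begin{tabular}{lcc}
\hline
Algorithm & Capacity & Factor\\
\hline
HQA \cite{hqa} (Proposition~\ref{prop:hqa}) & $k$ & $\Omega(T)$\\
R\"acke et al. \cite{rsz} & $(2+\varepsilon)k$ & $O(\log q)$\\
TQA (Theorem~\ref{thm:main}) & $(1+\varepsilon)k$ & $O(\log k)$\\
TQA, fixed $k$ (Corollary~\ref{cor:fixed}) & $k$ & $O(1)$\\
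\hline
\end{tabular}
\end{table}

The description of HQA in \cite{hqa} starts from a given assignment and leaves open which non-interacting qubits form an auxiliary gate. We take qubits that the circuit never uses.

\begin{proposition}\label{prop:hqa}
For every even $k\ge6$ and every $n\ge1$, there are a circuit of $4n$ gates and an initial assignment to two full cores for which $\OPTv\le4$, while HQA uses $4n$ non-local communications.
\end{proposition}
\begin{proof}
Put $x,a,a'$ in core 1 and $b,b'$ in core 2. All other qubits are idle. Repeat the gates $(x,b),(x,b'),(x,a),(x,a')$ in this order $n$ times. Exchanging $b$ and $b'$ with two idle qubits of core 1 makes all gates local at cost $4$.

Let $\omega$ denote the look-ahead weights. Suppose that HQA meets $(x,b)$ with the five active qubits in their initial cores. This gate has base cost $1$ in either core, and the auxiliary gate costs $1$ in either core. The weight $\omega(x,b)$ affects both attractions equally. Since $\omega(x,a)+\omega(x,a')=\frac34\omega(x,b')$, the gate goes to core 2. So $x$ is exchanged with an idle qubit.

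At the next gate $(x,a)$, we have $\omega(x,b)+\omega(x,b')\le\frac34\omega(x,a')$, and $x$ returns in the same way. Each repetition thus costs $4$.
\end{proof}

On these circuits the cost of TQA is bounded independently of $n$, even with no spare qubits. Enlarging the cores with more idle qubits does not help HQA, since the proposition holds for every even $k\ge6$.

\subsection{The need for spare qubits}
When $k$ grows, no polynomial-time mapper achieves a polylogarithmic factor with only $k^{1-\gamma}$ spare qubits per core, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Fix rationals $0<\eta<\gamma\le1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds, for every feasible instance with $N=2$ and $q=2k$, a valid mapping of capacity $k+k^{1-\gamma}$ and cost at most $k^{\gamma-\eta}\OPTv$.
\end{theorem}
\begin{proof}
Given $p$ quadruples of variables, it is NP-complete to decide whether some $x\in\{\pm1\}^n$ sums to zero on each of them. This is positive 2-in-4 satisfiability, a case of Schaefer's theorem \cite{schaefer}. Take two disjoint copies of the instance, which a solution may assign opposite signs. We may thus assume that $n$ is even and that a satisfiable instance has a solution with $\sum_ix_i=0$.

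Let $S$ be the least integer with $S^\eta>8pn$. Put
\[
g=\lfloor(nS)^{1-\gamma}\rfloor+1,\qquad k=nS/2+2g .
\]
Then $g\le2(nS)^{1-\gamma}\le S/4$. Hence $k\le nS$ and $k^{1-\gamma}<g$.

Create $n$ \emph{bodies} of $S$ qubits and four \emph{shuttles} of $g$ qubits. The circuit has one phase per quadruple. In that phase, the $j$th shuttle is grouped with the body of the $j$th variable of the quadruple. Every other body is a group by itself. A round applies the edges of a spanning path of each group, one gate per slice, and a phase consists of $S$ rounds. The instance is feasible and has polynomial size.

Given a solution with $\sum_ix_i=0$, keep body $i$ in the core named by $x_i$, and let each shuttle follow its body. Both loads equal $k$, so $\OPTv\le4gp$. The algorithm would then return a mapping of cost at most
\[
4gp\,k^{\gamma-\eta}\le8p(nS)^{1-\eta}<S .
\]

Conversely, consider a valid mapping with all loads below $k+g$ and fewer than $S$ moves. Each body $i$ has a qubit that never moves. Let $x_i\in\{\pm1\}$ name its core. Each phase has a round with no move, and in that round every group lies in one core. The larger load is then
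\[
k+\tfrac12\Bigl|S\sum_ix_i+g\chi\Bigr|,
\]
where $\chi\in\{0,\pm2,\pm4\}$ is the sum of $x$ over the quadruple. If the even number $\sum_ix_i$ were nonzero, this load would be at least $k+S-2g\ge k+g$. So it is zero, and the load bound forces $\chi=0$. Thus $x$ is a solution.

The algorithm would therefore return a cost below $S$ exactly when the instance is satisfiable.
\end{proof}

These are worst-case results, and they have limits. The constants in Theorem~\ref{thm:main} are large, and the degree of its running time grows exponentially as $\varepsilon$ shrinks. Corollary~\ref{cor:simple} avoids that growth and is the version closest to an implementation. We have run no experiments and make no claim about communication counts on the benchmarks of \cite{hqa}. The analysis also assumes a given slicing and all-to-all links between cores.

\section{Conclusions}
We have given a multi-core mapper whose non-local communications are within a factor $O(\log k)$ of the optimum for cores of size $k$, on every circuit, using any fixed fraction of spare qubits. It improves both the factor and the capacity of the best earlier approximation algorithm, while HQA can lose a factor proportional to the circuit depth. Spare qubits can be dropped when the core size is fixed, but not in general unless $\mathrm P=\mathrm{NP}$. It remains open to find the best dependence on $\varepsilon$, to obtain a running time whose degree is independent of $\varepsilon$, and to extend the guarantee to sparse networks of cores.

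\end{document}
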